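\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\sflow}{SF}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Treg}{\operatorname{Tr}_{\mathrm{reg}}}
\newcommand{\Ch}{\textup{Ch}_\bullet}
\newcommand{\tch}{\textup{Tch}_\bullet}
\newcommand{\ahat}{\hat A}
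\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\DS}{D_{\mathbb S^1\times Y}}

\begin{document}

\title[Eta Invariant as a Regularized Determinant]{The Eta Invariant of Even Dimensional Manifolds as a Regularized Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the Dai-Zhang eta invariant of a unitary over a closed even dimensional spin manifold as the regularized trace of the logarithm of a multiplicative commutator. The identity holds in $\mathbb R$ and needs no invertibility assumption. It yields a closed formula for the invariant whose variation is computed by Xie's odd index theorem. We also prove the conjecture of Dai and Zhang that their invariant is the reduced eta invariant of the unperturbed Dirac operator on a cylinder with a conjugated boundary condition. The main tool is an extension of the formula of Scott-Wojciechowski and Kirk-Lesch to all self-adjoint elliptic pseudodifferential boundary conditions.
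\end{abstract}

\maketitle

\section*{Introduction}

In this article, we compute the eta invariant of a unitary over a closed even dimensional manifold in terms of operators on the manifold itself, and we prove a conjecture of Dai and Zhang about this invariant. All geometric data are taken to be of product type near boundaries. For a self-adjoint elliptic operator $D$ we put
\[ \xi(D;s)=\tfrac12\big(\eta(D;s)+\dim\ker D\big), \]
and $\xi(D)$ denotes the constant term of this function at $s=0$.

We start with the results to be improved. Let $Y$ be a closed even dimensional spin manifold. For $U\in U_k(C^\infty(Y))$, let $e_U$ be the projection over $\mathbb S^1\times Y$ which represents the cup product of $U$ with the generator of $K^1(\mathbb S^1)$, as in \cite[Section 2]{X1}. Xie \cite[Theorem 4.1]{X1} proved that a smooth path of unitaries satisfies
\begin{equation}\label{eq:xie1}
\int_0^1\frac12\frac{d}{dt}\eta(e_{U_t}\DS e_{U_t})\,dt=\int_Y\ahat(Y)\wedge\tch(U_t),
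\end{equation}
where $\tch(U_t)$ is the transgression of the odd Chern character. When $Y$ bounds, he also proved \cite[Theorem 5.7]{X1} that
\begin{equation}\label{eq:xie2}
\xi(e_U\DS e_U)=\xi(Y,U)\mod\mathbb Z .
\end{equation}
Here $\xi(Y,U)\in\mathbb R$ is the invariant of Dai and Zhang \cite[Definition 2.2]{DZ1}, recalled in Section \ref{sec:dz}. The first formula gives only a derivative. The second compares two invariants which are both defined in dimension $\dim Y+1$.

The problem of finding an expression on $Y$ itself was taken up by Dai and Zhang in \cite{DZ2}. With $A$ the Dirac operator of $Y$, they obtained an integral formula for $\xi(Y,U)$ provided that $A+tU^{-1}[A,U]$ is invertible for all $t\in[0,1]$. In general they identified $\xi(Y,U)$ modulo $\mathbb Z$ with a holonomy of a determinant line bundle. A relation with eta cochains was found in \cite{X2}.

Our formula holds for every $U$ and includes the integer part. Let $A$ now be twisted by $E\otimes\mathbb C^k$, where $E$ is a Hermitian bundle with connection, and let $B$ be the chiral part of $A$. The definition of $\xi(Y,U)$ requires $\ind B=0$ and the choice of an Atiyah-Patodi-Singer (APS) type projection $P^\partial$. This is the same as the choice of a unitary $T$ with $B=T|B|$. Let $b$ be $|B|$ plus the projection onto $\ker B$, and let $\Treg C$ be the constant term of $\Tr(Cb^{-s})$ at $s=0$. Logarithms of unitaries are taken with arguments in $(-\pi,\pi]$. We prove the following (Theorems \ref{thm:formula} and \ref{thm:general} below).

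\begin{theorem*}[\textbf{I}]
Let $Y$ be a closed even dimensional spin manifold and $U\in U_k(C^\infty(Y))$.
\begin{enumerate}
\item If $\ind B=0$, then the following equality holds in $\mathbb R$:
\[ \xi(Y,U)=\frac1{2\pi i}\Treg\log\big(T^{-1}UTU^{-1}\big). \]
\item Let $E$ be the trivial line bundle and $\ind B$ arbitrary. Let $W_U$ be the canonical stabilization \eqref{eq:WU} of the commutator above. Then
\[ e^{2\pi i\,\xi(e_U\DS e_U)}=(-1)^{\ind B}\exp\big(\Treg\log W_U\big). \]
\end{enumerate}
\end{theorem*}

Thus \eqref{eq:xie1} is the logarithmic derivative of a determinant on $Y$. The integers which it discards count eigenvalues of $W_{U_t}$ passing through $-1$.

The definition of $\xi(Y,U)$ involves a cut-off perturbation of the Dirac operator $D_{[0,1]}$ of $[0,1]\times Y$ and a spectral flow. The perturbation was introduced to avoid the boundary condition $UP^\partial U^{-1}$, which in general is not a smoothing perturbation of $P^\partial$. Dai and Zhang conjectured that it can be dispensed with; see \cite{DZ1} and \cite[Section 5]{DZ2}. We prove their conjecture (Theorem \ref{thm:conj} below).

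\begin{theorem*}[\textbf{II}]
Suppose $\ind B=0$. Equip $D_{[0,1]}$ with the boundary conditions $UP^\partial U^{-1}$ on $\{0\}\times Y$ and $1-P^\partial$ on $\{1\}\times Y$. Its eta function is regular at $s=0$, and
\[ \xi(Y,U)=\xi\big(D_{[0,1]};\,UP^\partial U^{-1},\,1-P^\partial\big). \]
\end{theorem*}

The link between the two theorems is a general result on boundary value problems. On a compact manifold $M$, self-adjoint elliptic pseudodifferential boundary conditions for a Dirac type operator $D$ correspond to certain unitaries $\Phi$ between the two halves of the bundle over the boundary. The Calder\'on projection corresponds to a unitary $\Phi_M$. When $\Phi-\Phi_M$ is smoothing, Kirk and Lesch \cite[Section 4]{KL}, building on Scott and Wojciechowski \cite{SW}, showed that
\[ \xi(D_\Phi)-\xi(D_{\Phi_M})=\frac1{2\pi i}\Tr\log(\Phi_M^{-1}\Phi); \]
see \cite{LeW} for the case of APS type conditions. We remove the smoothing assumption (Theorem \ref{thm:comp} below).

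\begin{theorem*}[\textbf{III}]
For every self-adjoint elliptic pseudodifferential boundary condition $\Phi$, as $s\to0$,
\[ \xi(D_\Phi;s)-\xi(D_{\Phi_M};s)=\frac1{2\pi i}\Tr\big(\log(\Phi_M^{-1}\Phi)\,b^{-s}\big)+\ell(\Phi)+O(s), \]
where $\ell(\Phi)$ is the noncommutative residue \eqref{eq:ell}, which depends only on the symbols of $\Phi$ and $B$.
\end{theorem*}

Grubb \cite[Corollary 5.8, Theorem 5.9]{G2} showed that $\eta(D_\Phi;s)$ has at most a simple pole at $0$. She also showed that the residue is local and is unchanged by perturbations of the boundary condition of order at most $-\dim M$. Theorem (III) computes the residue and shows that this bound on the order is sharp.

Several ingredients of the proofs have a history. Relative spectral invariants were reduced to the boundary by means of Poisson operators by Forman \cite{F} and Scott \cite{Sc}. Our symbol classes are a simple variant of those of Grubb and Seeley \cite{GS}, and the Laurent expansion of traces of holomorphic families follows \cite{KV,PS}. The local terms are shown to vanish by the invariance theory of Gilkey and Atiyah-Bott-Patodi \cite{ABP}.

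The article is organized as follows. Section \ref{sec:pre} fixes notation. In Section \ref{sec:res} we express traces of resolvents through Cauchy data, and in Section \ref{sec:comp} we prove Theorem (III). Section \ref{sec:local} shows that the local terms vanish for conjugated boundary conditions. Theorem (II) is proved in Section \ref{sec:dz}. The last section contains Theorem (I) and an index formula for Toeplitz operators. The calculus with parameter is collected in Appendix \ref{app}.

\section{Boundary Conditions and Regularized Traces}\label{sec:pre}

Let $M$ be a compact Riemannian manifold with boundary, and let $D$ be a formally self-adjoint Dirac type operator on a Hermitian bundle $\cS$. Near the boundary,
\[ D=\gamma\Big(\frac d{dx}+A\Big),\qquad \gamma^2=-1,\quad \gamma^*=-\gamma,\quad \gamma A=-A\gamma, \]
where $x$ is the inward normal coordinate. An APS type condition has the form $P^\partial(f|_{\partial M})=0$. Here $P^\partial$ is the orthogonal projection onto the sum of the positive eigenspaces of $A$ and a Lagrangian subspace of $\ker A$.

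We write $\partial M=Y\sqcup Y'$, where every component of $M$ meets $Y$ and $Y'$ may be empty. Put $n=\dim Y\geq1$. On $Y'$ we suppose given an APS type condition, which is understood to be imposed throughout Sections \ref{sec:pre} to \ref{sec:comp}. Over $Y$, let $\cS^\pm$ be the $\pm i$-eigenbundles of $\gamma$, and let $f^\pm$ be the components of $f|_Y$. Then
\[ A=\begin{pmatrix}0&B^*\\B&0\end{pmatrix}. \]

\begin{definition}
A unitary classical pseudodifferential operator $\Phi:L^2(\cS^+)\to L^2(\cS^-)$ of order $0$ is \emph{admissible} if $\sigma(\Phi)+|\zeta|^{-1}\sigma(B)$ is invertible at each covector $\zeta\neq0$. We denote by $D_\Phi$ the operator $D$ on the $H^1$ sections which satisfy
\[ \Phi f^++f^-=0,\quad\text{that is,}\quad Q_\Phi(f|_Y)=0,\qquad Q_\Phi=\frac12\begin{pmatrix}1&\Phi^*\\ \Phi&1\end{pmatrix}. \]
\end{definition}

The projections $Q_\Phi$ are exactly the elements of the self-adjoint Fredholm Grassmannian of \cite[Section 2]{KL}. The operator $D_\Phi$ is self-adjoint with compact resolvent. Its eta function converges for $\re s>n+1$ and extends meromorphically to $\mathbb C$ \cite{G1}. The APS type projections on $Y$ are the $Q_T$ with $T$ unitary and $B=T|B|$. If $D$ is a twisted spin Dirac operator in odd dimension, then $\eta(D_T;s)$ is regular at $0$ \cite{Mu}.

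For a classical pseudodifferential operator $C$ of integer order on $Y$, the noncommutative residue is
\[ \res C=(2\pi)^{-n}\int_{S^*Y}\tr\sigma_{-n}(C). \]
We use the following theorem of Guillemin and Kontsevich-Vishik \cite{Gu,KV}. Let $C(s)$ be a holomorphic family of classical operators of order $m-s$, $m\in\mathbb Z$, on a vertical strip which contains $0$ and meets $\{\re s>m+n\}$. Then $\Tr C(s)$ extends meromorphically to the strip with at most simple poles, and
\begin{equation}\label{eq:KV}
\operatorname{Res}_{s=0}\Tr C(s)=\res C(0).
\end{equation}
As in the introduction, $b$ is $|B|$ plus the projection onto $\ker B$, and $\Treg C$ is the constant term of $\Tr(Cb^{-s})$ at $0$. We fix $N=n+2$.

\section{Resolvents and Cauchy Data}\label{sec:res}

Inner products are linear in the first variable. Green's formula reads
\begin{equation}\label{eq:green}
\langle Df,g\rangle-\langle f,Dg\rangle=i\langle f^-,g^-\rangle-i\langle f^+,g^+\rangle .
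\end{equation}
The local condition $f^+=0$ is elliptic for $D$, and its adjoint condition is $f^-=0$. If $f^+=0$ and $\mu\geq0$, then
\[ \im\langle(D+i\mu)f,f\rangle=\mu\|f\|^2+\tfrac12\|f^-\|^2. \]
Hence $D+i\mu$ is injective under this condition; for $\mu=0$ we use unique continuation. The same applies to the adjoint problem. So $D+i\mu$ has an inverse $R_0(\mu)$, whose norm is $O((1+\mu)^{-1})$. By elliptic regularity and the resolvent identity, $R_0(\mu):H^r\to H^{r+1}$ is bounded by a polynomial in $\mu$ for each integer $r\geq0$.

It follows that, for $w\in H^{1/2}(\cS^+)$, the problem
\[ (D+i\mu)f=0,\qquad f^+=w \]
has a unique solution $f=\cK(\mu)w$. We define $K(\mu)w=f^-$. Put
\[ \kappa=(A^2+\mu^2)^{1/2},\qquad K_\infty(\mu)=B(\kappa+\mu)^{-1}, \]
with $K_\infty(\mu)=0$ on $\ker B$. Primes and $\partial$ denote derivatives in $\mu$, and $\rho f=f^-$.

\begin{lemma}\label{lem:K}
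\begin{enumerate}
\item $K(\mu)-K_\infty(\mu)$ is a smooth family of smoothing operators on $[0,\infty)$, rapidly decreasing with all its derivatives.
\item $\|K(\mu)w\|<\|w\|$ for $\mu>0$ and smooth $w\neq0$, and $K(0)$ is unitary.
\item $K'=-i\rho R_0\cK$, and $\langle K'(0)w,K(0)v\rangle=-\langle\cK(0)w,\cK(0)v\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
The section $f=(e^{-x\kappa}w,\,K_\infty e^{-x\kappa}w)$ solves $(D+i\mu)f=0$ on $[0,\infty)\times Y$. If $\chi$ is a cut-off function on the collar which equals $1$ near $Y$, then
\[ \cK(\mu)w=\chi f-R_0(\mu)\Big(\frac{d\chi}{dx}\,\gamma f\Big). \]
On the support of $d\chi/dx$, the operator $e^{-x\kappa}$ is smoothing, smooth in $\mu\ge0$, and exponentially small as $\mu\to\infty$. This proves (1).

By \eqref{eq:green},
\[ \langle w,v\rangle-\langle K(\mu)w,K(\nu)v\rangle=(\mu+\nu)\langle\cK(\mu)w,\cK(\nu)v\rangle . \]
Taking $\mu=\nu$ gives the inequality in (2) and shows that $K(0)$ is isometric. Solving $Df=0$ with $f^-$ prescribed shows that $K(0)$ is onto. Taking $\nu=0$ and differentiating at $\mu=0$ gives the second formula in (3). Finally, $(D+i\mu)\cK'=-i\cK$ and $(\cK'w)^+=0$. Thus $\cK'=-iR_0\cK$, which gives the first formula.
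\end{proof}

We put $\Phi_M=K(0)$. Its graph is the space of Cauchy data of $D$, so $Q_{\Phi_M}$ is the Calder\'on projection. By Lemma \ref{lem:K}, $\ind B=0$ and $\Phi_M-T$ is smoothing for every unitary $T$ with $B=T|B|$. For admissible $\Phi$, we have
\begin{equation}\label{eq:ker}
\ker D_\Phi\cong\ker(\Phi+\Phi_M).
\end{equation}

Fix an admissible $\Phi$ and set $X(\mu)=\Phi^{-1}K(\mu)$. For $0\leq r\leq1$, the principal symbol with parameter of $1+rX(\mu)$ is
\begin{equation}\label{eq:symb}
1+r\,h(\mu/|\zeta|)\,\sigma(\Phi)^{-1}\sigma(B)|\zeta|^{-1},\qquad h(t)=\sqrt{1+t^2}-t\in(0,1].
\end{equation}
The matrix $\sigma(\Phi)^{-1}\sigma(B)|\zeta|^{-1}$ is unitary and does not have the eigenvalue $-1$. So \eqref{eq:symb} has a uniformly bounded inverse. In particular $1+X(\mu)$ is elliptic of index zero. By Lemma \ref{lem:K} it is invertible for $\mu>0$.

\begin{lemma}\label{lem:krein}
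Let $R_\Phi(\mu)=(D_\Phi+i\mu)^{-1}$. For $\mu>0$,
\[ \Tr\partial^N(R_\Phi-R_0)=-i\Tr\partial^N\big((1+X)^{-1}X'\big). \]
\end{lemma}

\begin{proof}
Write $R_\Phi\varphi=R_0\varphi+\cK w$ and solve the boundary condition for $w$. This gives
\[ R_\Phi-R_0=-\cK\,(\Phi+K)^{-1}\rho R_0 . \]
Each $\mu$-derivative of one of the factors $\cK$, $(\Phi+K)^{-1}$, $\rho R_0$ gains one order of Sobolev regularity. A term in the Leibniz expansion of the $N$-th derivative is a product of bounded maps $L^2(M)\to H^{1/2}(Y)\to L^2(M)$. The products in both orders gain $N+1>\dim M$ derivatives. So both are of trace class, and their traces agree. We may therefore move $\cK$ to the right and use $\rho R_0\cK=iK'$.
\end{proof}

\section{Comparison of Eta Functions}\label{sec:comp}

We use the classes $\Psi^{m,l}$ of Appendix \ref{app}. Roughly, the symbols in $\Psi^{m,l}$ are bounded by $\langle\zeta\rangle^m(\langle\zeta\rangle+\mu)^{-l}$. By Lemma \ref{lem:K} and (A2),
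\begin{equation}\label{eq:Xclass}
\partial^lX\in\Psi^{1,l+1}\subset\Psi^{0,l},\qquad l\geq0 .
\end{equation}
Let $\Pi$ be the orthogonal projection onto $\ker(1+X(0))$, which is a finite dimensional space of smooth sections. Put $\widetilde X=X+\Pi$ and
\[ \cL(\mu)=\log(1+\widetilde X)=\int_0^1\widetilde X(1+r\widetilde X)^{-1}dr,\qquad \Lambda(\mu)=\frac{\cL-\cL^*}{2i}. \]

\begin{lemma}\label{lem:log}
The family $\Lambda$ is well defined for $\mu\geq0$, tends strongly to $0$ as $\mu\to\infty$, and satisfies $\partial^l\Lambda\in\Psi^{1,l+1}$ for $l\geq1$. Moreover,
\[ \re\Tr\partial^N(R_\Phi-R_0)=\Tr\partial^{N+1}\Lambda+\partial^{N+1}\theta\qquad(\mu>0), \]
where $\theta$ is a smooth function on $[0,\infty)$ with $\theta(0)=0$ and $\partial^l\theta=O((1+\mu)^{-l-1})$ for all $l\geq0$.
\end{lemma}

\begin{proof}
By \eqref{eq:Xclass}, $X$ and $X^*$ tend strongly to $0$, so we set $\widetilde X(\infty)=\Pi$. We have
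\[ \re\langle(1+r\widetilde X)w,w\rangle\geq\|w\|\big(\|w\|-r\|Kw\|\big)+r\|\Pi w\|^2 . \]
By Lemma \ref{lem:K}, a nonzero element $w$ of the kernel of $1+r\widetilde X$ would force $r=1$, $\mu=0$ and $\Pi w=0$. This contradicts the definition of $\Pi$. Hence $1+r\widetilde X$ is invertible for $r\in[0,1]$ and $\mu\in[0,\infty]$.

The inverses are uniformly bounded. Otherwise there would be unit vectors $w_j$ with $(1+r_j\widetilde X(\mu_j))w_j\to0$. By \eqref{eq:symb} and the parametrix in (A3), a subsequence would converge in $L^2$, and its limit would be a unit vector in one of the kernels. Now (A3) gives $(1+r\widetilde X)^{-1}\in\Psi^{0,0}$ uniformly in $r$. Since
\[ \cL'=\int_0^1(1+r\widetilde X)^{-1}X'(1+r\widetilde X)^{-1}dr, \]
the assertion on $\partial^l\Lambda$ follows from \eqref{eq:Xclass}. Also $\cL$ and $\cL^*$ both tend strongly to $\log(1+\Pi)$, so $\Lambda\to0$ strongly.

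Next, $\int_0^1(1+r\widetilde X)^{-2}dr=(1+\widetilde X)^{-1}$, and therefore
\[ \cL'-(1+\widetilde X)^{-1}X'=\int_0^1\big[(1+r\widetilde X)^{-1}X',\,(1+r\widetilde X)^{-1}\big]\,dr . \]
The $N$-th derivative of the integrand is a sum of commutators of operators whose orders add up to $-N-1<-n$. Its trace is zero.

It remains to compare $X$ with $\widetilde X$. On the range of $\Pi$, define
\[ m(\mu)=1-\Pi(1+\widetilde X)^{-1}\Pi . \]
For $\mu>0$ we have $\det\big((1+\widetilde X)^{-1}(1+X)\big)=\det m$, so that
\[ \Tr\big((1+X)^{-1}X'-(1+\widetilde X)^{-1}X'\big)=\partial\log\det m . \]
Also $m^{-1}=1+\Pi(1+X)^{-1}\Pi$ has positive real part. So we can define $\theta=\im\tr\log m$ with the principal branch. With this $\theta$, the stated formula follows from Lemma \ref{lem:krein}.

At $\mu=0$ we have $m(0)=0$ and $m'(0)=\Pi X'(0)\Pi$. For $w,v$ in the range of $\Pi$ we have $\Phi v=-K(0)v$, so Lemma \ref{lem:K} gives
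\[ \langle m'(0)w,v\rangle=\langle\cK(0)w,\cK(0)v\rangle . \]
Thus $m(\mu)/\mu$ is smooth up to $\mu=0$, where it is positive definite. Hence $\theta$ is smooth and $\theta(0)=0$. As $\mu\to\infty$, we have $m\to\frac12$ and $\partial^lm=O(\mu^{-l-1})$ for $l\geq1$. This gives the decay of $\theta$.
\end{proof}

By (A4),
\[ G_\Phi(s)=\int_0^\infty\mu^{-s}\Lambda'(\mu)\,d\mu,\qquad|\re s|<1, \]
is a holomorphic family of classical operators of order $-s$. We define
\begin{equation}\label{eq:ell}
\ell(\Phi)=\frac1\pi\,\frac d{ds}\Big|_{s=0}\res\big(G_\Phi(s)\,b^s\big).
\end{equation}
The symbol of $\cL$ is computed from that of $\Phi^{-1}K_\infty$. So $\ell(\Phi)$ depends only on the symbols of $\Phi$ and $B$. Since $T^{-1}K_\infty$ is self-adjoint, $\ell(\Phi)=0$ whenever $\Phi-T$ has order less than $-n$.

\begin{theorem}\label{thm:comp}
For every admissible $\Phi$, the operator $\log(\Phi_M^{-1}\Phi)$ is classical of order $0$, and as $s\to0$,
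\[ \xi(D_\Phi;s)-\xi(D_{\Phi_M};s)=\frac1{2\pi i}\Tr\big(\log(\Phi_M^{-1}\Phi)\,b^{-s}\big)+\ell(\Phi)+O(s). \]
\end{theorem}

\begin{proof}
Let $c_N(s)=(-1)^N\prod_{j=1}^N(j-s)^{-1}$. For real $\lambda\neq0$ and $-1<\re s<N+1$, $s\notin\{1,\dots,N\}$,
\begin{equation}\label{eq:mellin}
\sgn(\lambda)|\lambda|^{-s}=\frac2\pi\cos\Big(\frac{\pi s}2\Big)c_N(s)\int_0^\infty\mu^{N-s}\,\partial^N\re\frac1{\lambda+i\mu}\,d\mu .
\end{equation}
For $|\re s|<1$ this follows by $N$ integrations by parts from
\[ \int_0^\infty\frac{\mu^{-s}\,d\mu}{1+\mu^2}=\frac{\pi}{2\cos(\pi s/2)}, \]
and it extends by analytic continuation. For $\lambda=0$ the integrand in \eqref{eq:mellin} vanishes. In the same way, the formula
\[ G_\Phi(s)=c_N(s)\int_0^\infty\mu^{N-s}\,\partial^{N+1}\Lambda\,d\mu \]
continues $G_\Phi$ to the same region. By (A4), the integral is a holomorphic family of order $-s$ on the whole strip.

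For $n+1<\re s<N+1$, sum \eqref{eq:mellin} over the spectra of $D_\Phi$ and $D_{\Phi_M}$ and subtract. The sums and integrals converge absolutely. Apply Lemma \ref{lem:log} to $\Phi$ and to $\Phi_M$; the terms containing $R_0$ cancel. Then continue to $s=0$. Each function $\theta$ contributes a multiple of $\int_0^\infty\mu^{-s}\theta'\,d\mu$, which is holomorphic near $0$ and vanishes at $0$. The poles of $\Tr G_\Phi$ are simple and $\cos(\pi s/2)=1+O(s^2)$. We obtain
\begin{equation}\label{eq:etaG}
\eta(D_\Phi;s)-\eta(D_{\Phi_M};s)=\frac2\pi\big(\Tr G_\Phi(s)-\Tr G_{\Phi_M}(s)\big)+O(s).
\end{equation}

The family $s^{-1}\big(G_\Phi(s)-G_\Phi(0)b^{-s}\big)$ is holomorphic of order $-s$. Its value at $0$ is the derivative of $G_\Phi(s)b^s$ at $0$. By \eqref{eq:KV},
\begin{equation}\label{eq:laurent}
\Tr G_\Phi(s)=\Tr\big(G_\Phi(0)b^{-s}\big)+\pi\ell(\Phi)+O(s).
\end{equation}
Let $W=\Phi_M^{-1}\Phi=X(0)^{-1}$. Then $G_\Phi(0)=-\Lambda(0)$, and $\im\log(1+e^{-i\alpha})=-\alpha/2$ for $|\alpha|<\pi$. On the range of $\Pi$ we have $\Lambda(0)=0$ and $\log W=i\pi$. By the spectral theorem,
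\[ G_\Phi(0)=\frac1{2i}\log W-\frac\pi2\,\Pi . \]
In particular $\log W$ is classical. By \eqref{eq:ker}, $\Tr(\Pi b^{-s})=\dim\ker D_\Phi+O(s)$. For $\Phi=\Phi_M$ we have $W=1$, $\Pi=0$ and $\ell(\Phi_M)=0$. Thus $D_{\Phi_M}$ is invertible and $\Tr G_{\Phi_M}(s)=O(s)$. The theorem now follows from \eqref{eq:etaG} and \eqref{eq:laurent}.
\end{proof}

\begin{corollary}\label{cor:pole}
Let $D$ be a twisted spin Dirac operator in odd dimension. Then $\eta(D_\Phi;s)$ has at most a simple pole at $0$, with residue $\frac1{\pi i}\res\log(T^{-1}\Phi)$.
\end{corollary}

\begin{proof}
Apply the theorem to $\Phi$ and to $T$. The function $\eta(D_T;s)$ is regular at $0$. The symbol of $G_\Phi(0)$ depends only on those of $\Phi$ and $B$, so $\log(\Phi_M^{-1}\Phi)$ and $\log(T^{-1}\Phi)$ differ by a smoothing operator.
\end{proof}

\begin{remark}
Neither the pole nor the term $\ell$ can be omitted in general. Take $\Phi=T\exp(ib^{-n})$, which differs from $T$ by an operator of order $1-\dim M$. The residue in Corollary \ref{cor:pole} is $\pi^{-1}\res b^{-n}>0$. Modulo terms of order less than $-n$, we have $\Lambda=-b^{-n}h/(1+h)$ with $h=h(\mu b^{-1})$. The substitution $p=(1-h)/(1+h)$ gives
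\[ \ell(\Phi)=-\frac{\res b^{-n}}{2\pi}\int_0^1\log\frac{2p}{1-p^2}\,dp=\frac{\log2-1}{2\pi}\,\res b^{-n}\neq0 . \]
\end{remark}

\section{Vanishing of the Local Terms}\label{sec:local}

From now on, $Y$ is a closed spin manifold of even dimension $n\geq2$. The operator $A$ is its Dirac operator twisted by $E\otimes\mathbb C^k$, and $\gamma$ is $i$ times the grading. Let $\omega$ be a $\mathfrak u(k)$-valued one form with $d\omega=-\omega\wedge\omega$. Put $A_u=A+u\,c(\omega)$ for $u\in\mathbb R$, where $c$ is Clifford multiplication on $Y$.

At a point of $Y$, choose normal coordinates $y$ and radially parallel frames of the spinor bundle and of $E$. Keep the standard frame of $\mathbb C^k$. Let $R^Y$ and $R^E$ be the curvatures of $TY$ and $E$. We give the components at $y=0$ of
\[ \nabla^jR^Y,\qquad\nabla^jR^E,\qquad\nabla^j\omega \]
the weights $j+2$, $j+2$ and $j+1$ respectively. A \emph{monomial} is an ordered product of such components. It lies in $\operatorname{End}(E)\otimes M_k(\mathbb C)$.

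\begin{definition}
A classical operator, or a family in some $\Psi^{m,l}$, is \emph{natural of degree $d$} if its symbol has an expansion $\sum_{j\geq0}a_j$, with $a_j$ homogeneous of degree $d-j$, such that at every point
\[ \partial_y^\alpha a_j(0,\zeta,\mu)=\sum_Zp_{Z,j,\alpha}(\zeta,\mu)\otimes Z . \]
Here $Z$ runs over the monomials of weight $j+|\alpha|$. The functions $p_{Z,j,\alpha}$ take values in the Clifford algebra and do not depend on the geometric data.
\end{definition}

The operators $A_u$ and $c(\omega)$ are natural of degree $1$, by the Taylor expansions of the metric and the connections \cite{ABP}. By the composition formula for symbols, products of natural operators are natural, and the degrees add. The recursive construction of a parametrix shows that inverses of elliptic natural operators are natural. Seeley's construction \cite{Se} shows the same for the complex powers of $A_u^2$ and $A_u^2+\mu^2$. Differentiation and integration in a parameter act only on the coefficients $p_{Z,j,\alpha}$. They preserve naturality and shift the degree according to homogeneity. Smoothing operators play no role in these statements.

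\begin{lemma}\label{lem:inv}
If $C$ is a natural operator of degree $0$, then $\res(\gamma C)$ does not depend on $\omega$.
\end{lemma}

\begin{proof}
The density of $\res(\gamma C)$ is a universal linear combination of terms of weight $n$ of the form
\[ (\text{product of }\nabla^jR^Y)\cdot\tr_E(\text{word in }\nabla^jR^E)\cdot\tr_{\mathbb C^k}(\text{word in }\nabla^j\omega). \]
On the Clifford algebra, $\tr(\gamma\,\cdot)$ is a multiple of the coefficient of $e_1\cdots e_n$. A change of orthonormal frame therefore multiplies this expression by the determinant of the change. Average over $O(n)$ and apply Weyl's first main theorem, as in \cite{ABP}. The density becomes a linear combination of terms as above in which exactly $n$ indices are alternated and the others are contracted in pairs.

In a nonzero term, a factor of weight $w$ carries at most $w$ alternated indices. For $\nabla^j\omega$ and $\nabla^jR^E$, this is because the number of indices equals the weight. For $\nabla^jR^Y$, the first Bianchi identity allows at most two of the four curvature indices to be alternated. The weights add up to $n$, so equality holds for every factor.

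Thus all indices of $\nabla^j\omega$ are alternated, and this factor enters as $\omega$, as $d\omega=-\omega^2$, or as $0$. In $\nabla^jR^E$ and $\nabla^jR^Y$, all derivative indices are alternated together with two curvature indices. The Bianchi identities then force $j=0$. So the curvature factors use an even number of alternated indices. Since $n$ is even, the trace over $\mathbb C^k$ is a multiple of $\tr(\omega^p)$ with $p$ even. For even $p>0$, cyclicity of the trace gives $\tr(\omega^p)=0$. Only terms without $\omega$ survive.
\end{proof}

Suppose that $\ind B=0$, and let $P^\partial=Q_T$. Let $D_{[0,1]}=\gamma(\frac d{dx}+A)$ on $M=[0,1]\times Y$. We take $Y'=\{1\}\times Y$, with the APS type condition $1-P^\partial$. The range of $P^\partial$ is invariant under $A$, so $\Phi_M=T$. The map $f(x)\mapsto\gamma f(1-x)$ preserves the domain of $(D_{[0,1]})_T$ and anticommutes with it. Hence
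\begin{equation}\label{eq:cyl}
\Phi_M=T,\qquad\xi\big((D_{[0,1]})_T;s\big)=0 .
\end{equation}
For $U\in U_k(C^\infty(Y))$, the unitary $UTU^{-1}$ has the same principal symbol as $T$, so it is admissible. It corresponds to the projection $UP^\partial U^{-1}$.

\begin{proposition}\label{prop:vanish}
For $\Phi=UTU^{-1}$, we have $\res\log(T^{-1}\Phi)=0$ and $\ell(\Phi)=0$.
\end{proposition}

\begin{proof}
Replacing $\gamma$ by $-\gamma$ changes $D_{[0,1]}$ to $-D_{[0,1]}$ and interchanges $\cS^+$ and $\cS^-$. It replaces $B,T,\Phi,K_\infty$ by their adjoints, and $b$ by $b_-=TbT^{-1}$. Let $G_-(s)$ and $\ell_-$ be the resulting versions of $G_\Phi(s)$ and $\ell(\Phi)$.

Take $\omega=Ud(U^{-1})$, so that $A_1=UAU^{-1}$. Modulo smoothing operators, $F_0=2Q_T-1$ and $F_1=2Q_\Phi-1$ are the signs of $A_0$ and $A_1$. They are natural of degree $0$. Since $F_0F_1-1$ has negative order,
\[ \log(F_0F_1)=\log(T^{-1}\Phi)\oplus\log(T\Phi^{-1}) \]
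is natural of degree $0$. The symbol of $G_\Phi(s)\oplus G_-(s)$ is that of
\[ \frac1{2i}\int_0^\infty\mu^{-s}\,\partial\Big(\log\big(1+F_1A(\kappa+\mu)^{-1}\big)-\log\big(1+A(\kappa+\mu)^{-1}F_1\big)\Big)d\mu . \]
So $G_\Phi(s)b^s\oplus G_-(s)b_-^s$ is also natural of degree $0$. Both operators have zero symbol when $\omega=0$. Lemma \ref{lem:inv} gives
\begin{equation}\label{eq:equal}
\res\log(T^{-1}\Phi)=\res\log(T\Phi^{-1}),\qquad\ell(\Phi)=\ell_- .
\end{equation}

On the other hand, put $W=T^{-1}\Phi$. Then $T\Phi^{-1}=TW^{-1}T^{-1}$ and $\log W+\log W^{-1}=2\pi i\,\Pi$. Hence
\[ \Tr\big(\log(T^{-1}\Phi)b^{-s}\big)+\Tr\big(\log(T\Phi^{-1})b_-^{-s}\big)=2\pi i\operatorname{rank}\Pi+O(s). \]
So the two residues in \eqref{eq:equal} add up to zero, and both vanish. Now apply Theorem \ref{thm:comp} to $D_{[0,1]}$ and to $-D_{[0,1]}$, use \eqref{eq:cyl}, and add. The eta functions cancel, so the left hand sides add up to $\dim\ker(D_{[0,1]})_\Phi=\operatorname{rank}\Pi$. Therefore $\ell(\Phi)+\ell_-=0$, and \eqref{eq:equal} gives $\ell(\Phi)=0$.
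\end{proof}

Theorem \ref{thm:comp}, formula \eqref{eq:cyl} and Proposition \ref{prop:vanish} have the following consequence.

\begin{corollary}\label{cor:cyl}
The eta function of $(D_{[0,1]};UP^\partial U^{-1},1-P^\partial)$ and the function $\Tr\big(\log(T^{-1}UTU^{-1})b^{-s}\big)$ are regular at $0$, and
\[ \xi\big(D_{[0,1]};UP^\partial U^{-1},1-P^\partial\big)=\frac1{2\pi i}\Treg\log(T^{-1}UTU^{-1}). \]
\end{corollary}

\section{The Conjecture of Dai and Zhang}\label{sec:dz}

We need a variation formula in which the tangential operator moves while the boundary condition stays fixed. Let $M$ be a compact odd dimensional spin manifold with boundary. Let $a_t=a_0+ta$, $t\in[0,1]$, be a path of $\mathfrak u(k)$-valued one forms. Denote by $D_t$ the Dirac operator twisted by $E\otimes\mathbb C^k$, with the connection $d+a_t$ on $\mathbb C^k$. We make two assumptions on each boundary component.
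\begin{enumerate}
\item On its collar, $a_t=u(t)\omega$. Here $u$ is an affine function, and $\omega$ is pulled back from the boundary and satisfies $d\omega=-\omega\wedge\omega$.
\item The boundary condition $Q$ is independent of $t$, and is of APS type for $A_v$ for some $v\in\mathbb R$.
\end{enumerate}
Put
\[ \Omega_t=da_t+a_t^2,\qquad\mathrm{cs}_t=\frac1{2\pi i}\tr\Big(a\exp\Big(-\frac{\Omega_t}{2\pi i}\Big)\Big). \]
Orientations are as in \cite{DZ1}, and the spectral flow is as in \cite[Section 3]{KL}.

\begin{proposition}\label{prop:var}
As $s\to0$,
\[ \xi(D_1;s)-\xi(D_0;s)=\sflow(D_t)_{0\leq t\leq1}-\int_0^1\!\!\int_M\ahat(M)\wedge\Ch(E)\wedge\mathrm{cs}_t\;dt+O(s). \]
\end{proposition}

\begin{proof}
The operators $D_t$ have a common domain, and $V=dD_t/dt$ is a bundle endomorphism. By subdividing $[0,1]$, we may assume that some $\delta>0$ lies outside the spectrum of every $|D_t|$. Let $\eta_\delta(t;s)$ be the part of the eta function which comes from the eigenvalues with $|\lambda|>\delta$. As in \cite[Lemma 3.4]{KL}, the increment of $\xi(D_t;s)$ equals the spectral flow plus half the increment of $\eta_\delta$, up to $O(s)$. For $\re s$ large,
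\[ \frac{\partial}{\partial t}\eta_\delta(t;s)=-sZ_t(s),\qquad Z_t(s)=\Tr\big(V\,1_{(\delta,\infty)}(|D_t|)\,|D_t|^{-s-1}\big), \]
cf. \cite[Section 2]{Mu}. It suffices to show that $Z_t$ continues to $\re s>-1$ with at most simple poles, uniformly in $t$, and that
\begin{equation}\label{eq:resZ}
\operatorname{Res}_{s=0}Z_t(s)=2\int_M\ahat(M)\wedge\Ch(E)\wedge\mathrm{cs}_t .
\end{equation}
All estimates below are uniform in $t$.

Fix a large $\mu_0$. By the Beta integral, modulo functions holomorphic in the strip $-1<\re s<2N+1$,
\begin{equation}\label{eq:Z}
Z_t(s)\equiv\frac{2\,\Gamma(N+1)}{\Gamma(N+\frac{1-s}2)\Gamma(\frac{1+s}2)}\int_{\mu_0}^\infty\mu^{2N-s}\Tr\big(V(D_t^2+\mu^2)^{-N-1}\big)d\mu .
\end{equation}

We compute the resolvent on the half cylinder over a boundary component; compare \cite[Section 2]{G2}. In the rest of the proof, $A$ stands for $A_{u(t)}$ and $\kappa=(A^2+\mu^2)^{1/2}$. We put $Q^\perp=1-Q$. Then $D_t^2=-d^2/dx^2+A^2$, with the boundary conditions
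\[ Qf(0)=0,\qquad Q^\perp\Big(\frac{df}{dx}+Af\Big)(0)=0 . \]
Let
\[ S(\mu)=Q^\perp(\kappa-A)Q^\perp+Q\kappa Q . \]
Since $Q^\perp A_vQ^\perp\leq0$ and $A-A_v$ is bounded, $S(\mu)\geq\mu-\mathrm{const}$. The principal symbol of $S\in\Psi^{0,-1}$ is $(|\zeta|^2+\mu^2)^{1/2}+|\zeta|\sigma(Q^\perp)$. By (A3), $S^{-1}$ agrees for $\mu\geq\mu_0$ with an element of $\Psi^{0,1}$.

To solve $(D_t^2+\mu^2)f=\varphi$, add a term $e^{-x\kappa}w$, with $Qw=0$, to the solution of the Dirichlet problem. The second boundary condition becomes
\[ Sw=Q^\perp\int_0^\infty e^{-x\kappa}\varphi(x)\,dx . \]
The resolvent on the half cylinder thus has the operator valued kernel
\begin{equation}\label{eq:kernel}
\frac{e^{-|x-x'|\kappa}}{2\kappa}+e^{-x\kappa}\,\Sigma(\mu)\,e^{-x'\kappa},\qquad\Sigma=Q^\perp S^{-1}Q^\perp-\frac1{2\kappa}.
\end{equation}
On the collar $V=\gamma C$, where $C=\frac{du}{dt}\,c(\omega)$. Put
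\[ J(\mu)=\int_0^\infty e^{-x\kappa}Ce^{-x\kappa}dx=\frac2\pi\int_0^\infty\tau^2(\kappa^2+\tau^2)^{-1}C(\kappa^2+\tau^2)^{-1}d\tau . \]
The two expressions have the same matrix entries between eigenvectors of $\kappa$. Write $\partial_*=\partial/\partial(\mu^2)$. By (A2) and (A3), $\partial_*^jJ$ and $\partial_*^j\Sigma$ agree for $\mu\geq\mu_0$ with elements of $\Psi^{0,1+2j}$.

We patch \eqref{eq:kernel} with the resolvent of $D_t^2$ on the double of $M$, in the usual way \cite[Section 3]{APS}. The errors involve only $x$, $x'$ or $|x-x'|$ bounded away from zero, or off-diagonal parts of the interior kernel. They and their $\mu$-derivatives are $O(\mu^{-\infty})$ in trace norm. After $N$ derivatives in $\mu^2$, the second term of \eqref{eq:kernel} is of trace class, and we may permute its factors cyclically. Hence
\begin{equation}\label{eq:split}
\Tr\big(V(D_t^2+\mu^2)^{-N-1}\big)=I(\mu)+\frac{(-1)^N}{N!}\Tr\big(\gamma\,\partial_*^N(J\Sigma)\big)+O(\mu^{-\infty}).
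\end{equation}
Here the second term is summed over the boundary components. The first term $I(\mu)$ is the integral over $M$ of the corresponding trace density on the double.

The term $I(\mu)$ has an expansion in powers of $\mu$, so it contributes simple poles to \eqref{eq:Z}. The residue at $0$ is $2/\sqrt\pi$ times the integral over $M$ of the coefficient of $\varepsilon^{-1/2}$ in the pointwise trace of $Ve^{-\varepsilon D_t^2}$. By the local index theorem for the variation of the eta invariant, this is the right hand side of \eqref{eq:resZ}; see \cite[Section 2]{BF} and \cite[Section 3]{DZ1}.

For the boundary term, regard $\partial_*^N(J\Sigma)$ as an element of $\Psi^{0,2N+2}$ on all of $[0,\infty)$. The interval $[0,\mu_0]$ adds only a holomorphic function to \eqref{eq:Z}, because these operators are of trace class. By (A4),
\[ H(s)=\int_0^\infty\mu^{2N-s}\,\partial_*^N(J\Sigma)\,d\mu \]
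is a holomorphic family of order $-1-s$ on the strip $-1<\re s<2N+1$. By \eqref{eq:KV}, it contributes simple poles, and its residue at $0$ is a multiple of $\res(\gamma H(0))$. The operators $C$, $Q$, $J$ and $\Sigma$ are natural of degrees $1$, $0$, $0$ and $-1$. So $H(0)$ is natural of degree $0$. It vanishes when $\omega=0$. By Lemma \ref{lem:inv}, $\res(\gamma H(0))=0$. This proves \eqref{eq:resZ}.
\end{proof}

We now recall the definition of Dai and Zhang. Let $\ind B=0$ and $P^\partial=Q_T$. Let $\psi$ be a cut-off function on $[0,1]$, equal to $1$ near $0$ and to $0$ near $1$. Consider
\[ D^{\psi,U}(t)=D_{[0,1]}+(1-t\psi)\,U^{-1}[D_{[0,1]},U], \]
with the boundary conditions $P^\partial$ at $x=0$ and $1-U^{-1}P^\partial U$ at $x=1$. Then, by \cite[Definition 2.2]{DZ1},
\[ \xi(Y,U)=\xi\big(D^{\psi,U}(1)\big)-\sflow\big(D^{\psi,U}(t)\big)_{0\leq t\leq1}. \]

\begin{theorem}\label{thm:conj}
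Let $Y$ be a closed even dimensional spin manifold with $\ind B=0$. For every $U\in U_k(C^\infty(Y))$ and every APS type projection $P^\partial$, the eta function of $(D_{[0,1]};UP^\partial U^{-1},1-P^\partial)$ is regular at $0$, and
\[ \xi(Y,U)=\xi\big(D_{[0,1]};UP^\partial U^{-1},1-P^\partial\big). \]
\end{theorem}

\begin{proof}
Regularity was shown in Corollary \ref{cor:cyl}. Let $\omega=U^{-1}dU$. Proposition \ref{prop:var} applies to $a_t=(1-t\psi)\omega$, with $v=0$ at $x=0$ and $v=1$ at $x=1$. Writing $u=1-t\psi(x)$, we have
\[ \Omega_t=du\wedge\omega+(u^2-u)\,\omega^2 . \]
So the part of $\mathrm{cs}_t$ which contains $dx$ is a combination of the forms $dx\wedge\tr(\omega^{2j})$ with $j\geq1$. These forms vanish. Since $\ahat(M)$ and $\Ch(E)$ are pulled back from $Y$, the integral in Proposition \ref{prop:var} is zero. Therefore $\xi(Y,U)=\xi(D^{\psi,U}(0))$. Conjugation by $U$ turns $D^{\psi,U}(0)$ into $(D_{[0,1]};UP^\partial U^{-1},1-P^\partial)$.
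\end{proof}

\section{Determinant Formula and Index Theorems}\label{sec:last}

Combining Theorem \ref{thm:conj} with Corollary \ref{cor:cyl} gives the first part of Theorem (I).

\begin{theorem}\label{thm:formula}
If $\ind B=0$, then for every $U\in U_k(C^\infty(Y))$,
\[ \xi(Y,U)=\frac1{2\pi i}\Tr\big(\log(T^{-1}UTU^{-1})\,b^{-s}\big)\Big|_{s=0}. \]
\end{theorem}

To remove the assumption on the index, we use a doubling familiar from Fredholm modules, cf. \cite{C}. Let $\widehat Y=Y\sqcup(-Y)$, where $-Y$ carries the same operator $A$ and the opposite grading. The chiral operator of $\widehat Y$ is $B\oplus B^*$, which has index zero. Let $T_0$ be the partial isometry in the polar decomposition of $B$. Let $\Pi_+$ and $\Pi_-$ be the projections onto $\ker B$ and $\ker B^*$. Put
\begin{equation}\label{eq:WU}
\widehat T=\begin{pmatrix}T_0&\Pi_-\\ \Pi_+&T_0^*\end{pmatrix},\qquad\widehat U=\begin{pmatrix}U&0\\0&1\end{pmatrix},\qquad W_U=\widehat T^{-1}\widehat U\widehat T\widehat U^{-1}.
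\end{equation}
Then $\widehat T$ is unitary and $B\oplus B^*=\widehat T\,|B\oplus B^*|$. No choice is involved. With $\Treg$ taken on $\widehat Y$, Theorem \ref{thm:formula} gives
\[ \widehat\xi(Y,U):=\frac1{2\pi i}\Treg\log W_U=\xi(\widehat Y,\widehat U). \]

For a path $U_t$, let $\wind(W_{U_t})$ be the net number of eigenvalues of $W_{U_t}$ which cross $-1$ counterclockwise, from arguments $\leq\pi$ to arguments $>\pi$. It is well defined because $W_{U_t}-1$ is compact. We follow the conventions of \cite{X1}; in particular, spinors on $\mathbb S^1$ are periodic.

\begin{theorem}\label{thm:general}
Let $Y$ be any closed even dimensional spin manifold, and let $E$ be the trivial line bundle. For every $U\in U_k(C^\infty(Y))$,
\[ \xi(e_U\DS e_U)=\widehat\xi(Y,U)+\tfrac12\ind B\mod\mathbb Z . \]
For every smooth path $(U_t)_{0\leq t\leq1}$, the following equality holds in $\mathbb R$:
\[ \widehat\xi(Y,U_1)-\widehat\xi(Y,U_0)=\int_Y\ahat(Y)\wedge\tch(U_t)-\wind(W_{U_t}). \]
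\end{theorem}

\begin{proof}
The manifold $\widehat Y$ bounds $[0,1]\times Y$. By \eqref{eq:xie2},
\[ \xi(\widehat Y,\widehat U)=\xi(e_U\DS e_U)+\xi(e_1D_{\mathbb S^1\times(-Y)}e_1)\mod\mathbb Z . \]
The last operator is unitarily equivalent to $-\gamma(\frac d{dx}+A)$ with periodic boundary conditions. It anticommutes with $f(x)\mapsto\gamma f(-x)$, and its kernel is $\ker A$. Its reduced eta invariant is therefore $\frac12\dim\ker A$. Since $\dim\ker A\equiv\ind B$ modulo $2$, the first formula follows.

For the second, subdivide $[0,1]$ so that on each piece some point $e^{i(\pi+\varepsilon)}$, $0<\varepsilon<\pi$, lies outside the spectrum of $W_{U_t}$. The logarithm of $W_{U_t}$ with the cut at this point is a smooth family of classical operators. So its regularized trace is smooth in $t$. This trace equals $2\pi i\big(\widehat\xi(Y,U_t)+\nu(t)\big)$, where $\nu(t)$ counts the eigenvalues with argument in $(\pi,\pi+\varepsilon)$. By the first formula, the derivative of $\widehat\xi(Y,U_t)+\nu(t)$ is the integrand on the left of \eqref{eq:xie1}. The increments of $\nu$ over the pieces add up to $\wind(W_{U_t})$.
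\end{proof}

\begin{remark}
Unlike Theorem \ref{thm:formula}, the comparison with $e_U\DS e_U$ cannot be lifted to $\mathbb R$. For $U=1$ we have $\widehat\xi(Y,1)=0$, whereas $\xi(e_1\DS e_1)=\frac12\dim\ker A$.
\end{remark}

Finally, let $M$ be a connected compact odd dimensional spin manifold with nonempty boundary $Y$. Let $D$ be its Dirac operator twisted by $E\otimes\mathbb C^k$, and let $U\in U_k(C^\infty(M))$. The Toeplitz operator $T_U$ of \cite[Definition 2.1]{DZ1} is the compression of $U$ from the nonnegative spectral subspace of $D_T$ to that of $D_{UTU^{-1}}$. The index formula of \cite[Theorem 2.3]{DZ1} contains $\xi(Y,U)$ and a Maslov triple index. Both can be replaced by traces on the boundary.

\begin{corollary}
With the above notation,
\begin{align*}
\ind(T_U)={}&-\int_M\ahat(M)\wedge\Ch(E)\wedge\Ch(U)\\
&-\frac1{2\pi i}\Big(\Treg\log(\Phi_M^{-1}UTU^{-1})-\Tr\log(\Phi_M^{-1}T)\Big).
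\end{align*}
\end{corollary}

\begin{proof}
Let $D_t=D+tU^{-1}[D,U]$, with the boundary condition $Q_T$. Then $\ind(T_U)=-\sflow(D_t)_{0\le t\le1}$; see \cite[Section 3.1]{LW}, or the proof of \cite[Theorem 3.1]{DZ1}. For $a_t=tU^{-1}dU$,
\[ \int_0^1\mathrm{cs}_t\,dt=\sum_{j\geq0}\frac1{(2\pi i)^{j+1}}\frac{j!}{(2j+1)!}\tr\big((U^{-1}dU)^{2j+1}\big)=\Ch(U). \]
Since $D_1$ is conjugate to $D_{UTU^{-1}}$, Proposition \ref{prop:var} gives
\[ \ind(T_U)=-\int_M\ahat(M)\wedge\Ch(E)\wedge\Ch(U)-\xi(D_{UTU^{-1}})+\xi(D_T). \]
Now apply Theorem \ref{thm:comp} to $UTU^{-1}$ and to $T$. In both cases $\ell$ vanishes, by Proposition \ref{prop:vanish}.
\end{proof}

\appendix

\section{Pseudodifferential Operators with Parameter}\label{app}

We record the form of the calculus used above; compare \cite{GS}. For $m,l\in\mathbb Z$, the class $\Psi^{m,l}$ consists of the continuous families $a(\mu)$, $\mu\geq0$, of pseudodifferential operators on $Y$ with the following two properties. First, away from the diagonal the kernels are $O((1+\mu)^{-l})$ in $C^\infty$. Second, in local coordinates there are functions $a_j(y,\zeta,\mu)$ on $\{\zeta\neq0,\ \mu\geq0\}$, homogeneous of degree $m-l-j$ in $(\zeta,\mu)$, such that for all $J\geq0$, $\alpha$ and $\beta$,
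\begin{equation}\label{eq:est}
\Big|\partial_y^\alpha\partial_\zeta^\beta\Big(a-\sum_{j<J}\chi(\zeta)a_j\Big)\Big|\leq C_{J\alpha\beta}\,\langle\zeta\rangle^{m-J-|\beta|}(\langle\zeta\rangle+\mu)^{-l}.
\end{equation}
Here $\chi$ vanishes near $0$ and equals $1$ for $|\zeta|\geq1$. We write $\Psi^{-\infty,l}$ for the families of smoothing operators which are $O((1+\mu)^{-l})$. The following statements hold uniformly in auxiliary parameters ranging over compact sets.

\medskip
\noindent\textbf{(A1) Products.} We have $\Psi^{m,l}\subset\Psi^{m-1,l-1}$ and $\Psi^{m,l}\Psi^{m',l'}\subset\Psi^{m+m',l+l'}$, and the classes are closed under adjoints. Indeed,
\[ \langle\zeta\rangle+\mu\leq C\langle\zeta-\zeta'\rangle(\langle\zeta'\rangle+\mu) \]
with $C$ independent of $\mu$. So the usual formulas for products, adjoints and asymptotic sums hold with uniform remainder estimates.

\medskip
\noindent\textbf{(A2) Examples.} A classical operator of order $m$ which does not depend on $\mu$ lies in $\Psi^{m,0}$. A classical operator with parameter of order $-l$, in the sense of \cite{Sh}, lies in $\Psi^{0,l}$, because $(\langle\zeta\rangle+\mu)^{-1}\leq\langle\zeta\rangle^{-1}$. Its $\mu$-derivative is again classical with parameter, of order $-l-1$.

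This applies to the integer powers of $\kappa$ and to $(\kappa+\mu)^{-1}$; see \cite{Se} and \cite[Section 2]{G2}. To make these invertible at $\mu=0$, add $\phi(\mu)e^{-A^2}$ to $A^2+\mu^2$, where $\phi\geq0$ is supported in $[0,1]$ and $\phi(0)=1$. This changes nothing for $\mu\geq1$, and it changes $K_\infty$ by a smooth family of smoothing operators. Hence $\partial^lK_\infty\in\Psi^{1,l+1}$. With the same modification, the second integrand defining $J(\mu)$ in Section \ref{sec:dz} is classical of order $-2$ with parameter $(\mu,\tau)$. Integrating its symbol in $\tau$ shows that $J$ is classical of order $-1$ with parameter $\mu$. In the same way, $\partial_*^jJ$ is classical of order $-1-2j$.

\medskip
\noindent\textbf{(A3) Inverses.} Let $a\in\Psi^{0,-l}$ satisfy $|a_0^{-1}|\leq C(|\zeta|+\mu)^{-l}$. The Neumann series gives $e\in\Psi^{0,l}$ with $1-ae$ and $1-ea$ in $\Psi^{-\infty,0}$. Suppose moreover that $\|a(\mu)^{-1}\|\leq C(1+\mu)^{-l}$ for $\mu\geq\mu_0$. Then
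\[ a^{-1}=e+e(1-ae)+(1-ea)\,a^{-1}(1-ae) \]
shows that $a^{-1}$ agrees for $\mu\geq\mu_0$ with an element of $\Psi^{0,l}$ which has the same homogeneous components as $e$.

\medskip
\noindent\textbf{(A4) Mellin transforms.} Let $a\in\Psi^{m,l}$ with $l>0$. On the strip $0<\re z<l$, the integral $\int_0^\infty\mu^{z-1}a(\mu)\,d\mu$ is a holomorphic family of classical operators of order $m-l+z$. Its homogeneous components are $\int_0^\infty\mu^{z-1}a_j\,d\mu$. This follows by integrating \eqref{eq:est}, since
\[ \int_0^\infty\mu^{\re z-1}(\langle\zeta\rangle+\mu)^{-l}\,d\mu=C_z\,\langle\zeta\rangle^{\re z-l}. \]
If $m-l+\re z<-n$, the integral converges in trace norm.

\end{document}
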